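# The Carlen–Lieb theorem beyond power functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen and Lieb proved that $A\mapsto\|\Phi(A^p)^{1/p}\|_q$ is convex for $1\le p\le2$, $q\ge1$, and concave for $0<p\le q\le1$, when $\Phi$ is a congruence, a sum of blocks or a partial trace. We replace $x^p$ by any increasing $f$ for which $f'/|f''|$ is operator concave. Within this infinite-dimensional class we determine exactly when $\operatorname{Tr}f^{-1}(\Phi(f(A)))$ is convex or concave for all unital positive maps $\Phi$. The conclusion also holds as an operator inequality up to unitaries. For the power functions themselves, the proof gives a remainder term with optimal constant in the Minkowski trace inequality, and a criterion for equality.

## 1. Results

Let $\mathbb M_n$ be the complex $n\times n$ matrices and $\mathbb P_n$ the positive definite ones. Throughout, $\Phi:\mathbb M_n\to\mathbb M_m$ is a positive linear map, and $\|X\|_q=(\operatorname{Tr}|X|^q)^{1/q}$.

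### Previous work

The theorem quoted in the abstract is the main result of Carlen and Lieb [3], who also showed that convexity and concavity both fail for $p>2$. It builds on Lieb [13], Epstein [4] and Ando [1]. The best results around it that I know of are the following.

- Bekjan [2] treated negative $p$. Hiai [10] proved concavity for positive maps and $-1\le p\le1$, including the logarithmic case, and convexity for completely positive maps and $1\le p\le2$. He allowed general symmetric norms, anti-norms and outer functions.
- Zhang [15] completed the classification of the exponents for which $\operatorname{Tr}(B^{q/2}K^*A^pKB^{q/2})^s$ is jointly convex or concave.
- Zhou [16] removed the assumption of complete positivity, and strengthened these theorems to operator inequalities up to unitary conjugation.
- Jenčová and Ruskai [11] found the equality conditions for the functionals of [3] when $q=1$. They also proved strictness results for the underlying Lieb–Ando functionals.

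In all these results the function inside $\Phi$ is a power or the logarithm. Neumann and Yamashita [14] allow more general inner functions, but need stronger hypotheses on the outer function. Here the inner function is general and the outer function is its inverse.

### The main theorem

A *generator* is a $C^2$ function $f:(0,\infty)\to\mathbb R$ with $f'>0$. For unital $\Phi$, put
$$M(A)=f^{-1}\big(\Phi(f(A))\big),\qquad A\in\mathbb P_n .$$
For scalars and smooth $f$ with $f''>0$, such means are convex if and only if $f'/f''$ is concave [9, Theorem 106]. We use the operator version of this condition.

Say that $f$ is of *Stieltjes type* if
$$\frac{f''(x)}{f'(x)}=\pm\Big(\beta+\int_{[0,\infty)}\frac{d\nu(\lambda)}{x+\lambda}\Big)\tag{1}$$
with $\beta\ge0$ and $\nu$ a positive measure. By Löwner's theorem, this means that $f$ is affine or that $f'/|f''|$ is finite and operator concave. The *index* of such an $f$ is
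$$p(f)=1+\lim_{x\to\infty}\frac{xf''(x)}{f'(x)}\in[-\infty,\infty].$$
For example, $x^p/p$ has index $p$ and $\log x$ has index $0$. Up to translation and affine normalization, these are the cases in which $\beta=0$ and $\nu$ is a single point mass.

Let $\mathcal K_+$ be the generators of Stieltjes type with $1\le p(f)\le2$, and $\mathcal K_-$ those with $-1\le p(f)\le1$. Below, $\sigma=+1$ gives the convexity statements and $\sigma=-1$ the concavity statements.

**Theorem 1.** *Let $f$ be of Stieltjes type and $\sigma=\pm1$. The following are equivalent.*

*(a) $f\in\mathcal K_\sigma$.*

*(b) For every unital positive $\Phi$, the function $\sigma\operatorname{Tr}M(A)$ is convex on $\mathbb P_n$.*

*(c) For every unital positive $\Phi$, all $A,B\in\mathbb P_n$ and $0<t<1$, there are unitaries $U,V$ such that*
$$\sigma M((1-t)A+tB)\le\sigma\big[(1-t)\,UM(A)U^*+t\,VM(B)V^*\big].\tag{2}$$

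*(d) For all $B\in\mathbb P_2$ and $0<w<1$, the function $A\mapsto\sigma\operatorname{Tr}f^{-1}\big(wf(A)+(1-w)f(B)\big)$ is convex on $\mathbb P_2$.*

By (2), if $f\in\mathcal K_+$ then $\|M(A)\|$ is convex for every unitarily invariant norm, and $\operatorname{Tr}h(M(A))$ is convex for every increasing convex $h$. If $f\in\mathcal K_-$, then $\|M(A)\|_q$ is concave for $0<q\le1$, and $\operatorname{Tr}h(M(A))$ is concave for every increasing concave $h$. The case $f=x^p$ contains the convexity and concavity assertions of [3]; see Section 4. To my knowledge, (b) and (c) are new whenever $\nu$ is not concentrated at one point.

### A Lieb–Ando theorem for general generators

For any generator $f$ and any positive $\Phi$, define
$$E(x,y)=\frac{f(x)-f(y)}{f'(y)},$$
$$\mathcal E(A,X)=\operatorname{Tr}\big[\Phi(f(A))f'(X)^{-1}\big]-\operatorname{Tr}\big[\Phi(1)f(X)f'(X)^{-1}\big].$$
The kernel $E$ is familiar from the scalar theory of means (Losonczi; Páles and Pasteczka). Call a real function on an open convex set *operator convex on lines* if its restriction to every line is an operator convex function of the affine parameter. This implies ordinary convexity.

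**Theorem 2.** *Let $f$ be an arbitrary generator and $\sigma=\pm1$. The following are equivalent.*

*(a) $f\in\mathcal K_\sigma$.*

*(b) For every positive $\Phi$, the function $\sigma\mathcal E$ is operator convex on lines in $\mathbb P_n\times\mathbb P_m$.*

*(c) The function $\sigma E$ is operator convex on lines in $(0,\infty)^2$.*

For powers, (b) contains the theorems of Lieb and Ando on $\operatorname{Tr}K^*A^pKX^{1-p}$. Theorem 2 characterizes $\mathcal K_\pm$ among all generators. Theorem 1 is a classification within the Stieltjes type: I do not claim that ordinary convexity of $\operatorname{Tr}M$ forces (1).

### A sharper inequality for powers

For Hermitian $S$, let $S_\pm\ge0$ be its positive and negative parts. Powers of $S_\pm$, including negative powers, are taken on their supports.

**Theorem 3.** *Let $0<p<2$, $p\ne1$, and $\sigma=\operatorname{sgn}(p-1)$. Let $\Phi$ be positive with $\Phi(1)>0$, and put $N(A)=\Phi(A^p)^{1/p}$. For $A,B\in\mathbb P_n$, write $X=N(A)$, $Y=N(B)$, $Z=N(A+B)$ and*
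$$W(r)=\operatorname{Tr}\Big[\Phi\big((A-rB)_+^p\big)(X-rY)_-^{1-p}+\Phi\big((A-rB)_-^p\big)(X-rY)_+^{1-p}\Big]\ge0 .$$

*(i) We have*
$$\sigma\operatorname{Tr}[X+Y-Z]\ \ge\ \frac{|\sin\pi p|}{\pi p}\int_0^\infty\frac{W(r)}{r(1+r)}\,dr,\tag{3}$$
*and the constant is optimal for every $p$.*

*(ii) Each side of (3) vanishes if and only if*
$$\Phi\big((A-rB)_+\big)\,\Phi\big((A-rB)_-\big)=0\quad\text{for all }r>0.\tag{4}$$
*In that case $Z=X+Y$.*

*(iii) Suppose that $\Phi(T)\neq0$ for all nonzero $T\ge0$. Let $1<q<\infty$ if $p>1$, and $0<q<1$ if $p<1$. Then $\|Z\|_q=\|X\|_q+\|Y\|_q$ if and only if $A$ and $B$ are proportional.*

The Carlen–Lieb inequality for $q=1$ is (3) with $0$ on the right.

The proofs combine Epstein's idea of analytic continuation along a line [4] with the variational method of [3]. The new step is to compute the boundary values of the continuation, which have a fixed sign because a certain plane curve is convex. The resulting integrals over a Hermitian pencil resemble Frenkel's formula for relative entropy [6]. The passage from traces to (2) follows Zhou [16].

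## 2. An integral formula

Call $f$ *polygonal with sign $\sigma$* if
$$f'(z)=c\prod_{j=1}^{d}(z+\lambda_j)^{\sigma a_j},$$
where $c>0$, the $\lambda_j\ge0$ are distinct, $0<a_j<1$, and $a=\sum_j a_j$ satisfies
$$a<1\ \text{ if }\sigma=+1,\qquad a<2\ \text{ if }\sigma=-1 .$$
These are Schwarz–Christoffel maps. In this section $f$ is polygonal.

With principal branches, $f$ and $1/f'$ are holomorphic on $\Omega=\mathbb C\setminus(-\infty,0]$. Since each $a_j<1$, the function $f$ is bounded on bounded subsets of $\Omega$, and it extends continuously to $\mathbb R$ from either half-plane. The curve $\gamma(x)=f(x+i0)$ is locally absolutely continuous, with
$$\gamma'(x)=|\gamma'(x)|e^{i\sigma\theta(x)},\qquad\theta(x)=\pi\sum_{j:\,x<-\lambda_j}a_j .$$
The function $\theta$ decreases from $\pi a$ to $0$. For real $x$ and real $y\notin\{-\lambda_1,\dots,-\lambda_d\}$, put
$$D(x,y)=-\sigma\operatorname{Im}\frac{\gamma(x)-\gamma(y)}{\gamma'(y)} .$$
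The next lemma says that $\gamma$ lies on one side of each of its tangent lines.

**Lemma 4.** $D(x,y)\ge0$.

*Proof.* Since $\theta$ is nonincreasing,
$$|\gamma'(y)|\,D(x,y)=\int_{\min(x,y)}^{\max(x,y)}|\gamma'(s)|\,\sin|\theta(s)-\theta(y)|\,ds .$$
If $a\le1$, the integrand is nonnegative.

Otherwise $\sigma=-1$ and $1<a<2$. Then $f'(z)=O(|z|^{-a})$, so $\gamma'$ is integrable. Integrating $f'$ over a semicircle gives $\gamma(R)-\gamma(-R)\to0$. Hence $D(\cdot,y)$ has the same finite limit $\ell$ at $+\infty$ and at $-\infty$.

As $x$ moves away from $y$ in either direction, $|\theta(x)-\theta(y)|$ is nondecreasing. Its two final values add up to $\pi a<2\pi$. So in each direction $D(x,y)$ starts at $0$, is first nondecreasing, and is then possibly nonincreasing. In at least one direction the angle stays below $\pi$, so $D$ is nondecreasing throughout, and $\ell\ge0$. It follows that $D\ge\min(0,\ell)=0$ in both directions. ∎

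Fix $A\in\mathbb P_n$, $X\in\mathbb P_m$ and Hermitian $H\in\mathbb M_n$, $K\in\mathbb M_m$. Put $A_z=A+zH$ and $X_z=X+zK$. Let $J\ni0$ be the open interval of real $t$ for which $A_t>0$ and $X_t>0$. For real $t$, take spectral decompositions $A_t=\sum_i x_iP_i$ and $X_t=\sum_k y_kQ_k$, and set
$$\rho(t)=\frac1\pi\sum_{i,k}D(x_i,y_k)\operatorname{Tr}[\Phi(P_i)Q_k].\tag{5}$$
By Step 1 below, this is defined for all but finitely many $t$. It vanishes on $J$. By Lemma 4 and the positivity of $\Phi$, it is nonnegative.

**Proposition 5.** *The function $\varphi(s)=\mathcal E(A_s,X_s)$ satisfies*
$$\varphi(s)=\varphi(0)+s\varphi'(0)+\sigma\int_{\mathbb R\setminus J}\frac{s^2}{|t-s|}\,\frac{\rho(t)}{t^2}\,dt,\qquad s\in J.\tag{6}$$

*Proof.* We use Rellich's theorem [12, Chapter II, Theorem 6.1]. Near any real point, a Hermitian pencil has a decomposition $S+zT=\sum_i x_i(z)P_i(z)$ with holomorphic eigenvalues and holomorphic projections. These satisfy $P_iP_j=\delta_{ij}P_i$ and $\sum_iP_i=1$. For real $z$, the $x_i$ are real and the $P_i$ are Hermitian. Differentiating $(S+zT)P_i=x_iP_i$ and multiplying on the left by $P_i$ gives, at real $t$,
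$$x_i'(t)=\langle v,Tv\rangle\quad\text{for unit vectors }v\in\operatorname{ran}P_i(t).\tag{7}$$

*Step 1: continuation.* For $\lambda\ge0$,
$$\det(A_z+\lambda)=\det(A+\lambda)\,\det\big(1+z(A+\lambda)^{-1/2}H(A+\lambda)^{-1/2}\big).$$
This polynomial has finitely many zeros, all real. The same holds for $X_z$. Therefore the spectra of $A_z$ and $X_z$ lie in $\Omega$ for $z\in(\mathbb C\setminus\mathbb R)\cup J$. The holomorphic functional calculus extends $\varphi$ to this domain, and $\varphi(\bar z)=\overline{\varphi(z)}$. Also, the set $\Sigma$ of real $t$ at which $A_t$ or $X_t$ has an eigenvalue in $\{0,-\lambda_1,\dots,-\lambda_d\}$ is finite.

*Step 2: boundary values.* For nonreal $z$ near a real point $t$, Rellich's theorem gives
$$\varphi(z)=\sum_{i,k}E\big(x_i(z),y_k(z)\big)\operatorname{Tr}\big[\Phi(P_i(z))Q_k(z)\big].\tag{8}$$
If $x_i(t)\le0$, then (7) yields
$$t\,x_i'(t)=x_i(t)-\langle v,Av\rangle<0.\tag{9}$$
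The same holds for $y_k$.

Suppose that $t\notin\Sigma$, and let $z\to t$ from the upper half-plane. By (9), all negative eigenvalues of both matrices are approached from the same side: from above if $t<0$, and from below if $t>0$. Thus $\varphi$ has continuous boundary values off $\Sigma$. The factor $E(x_i(z),y_k(z))$ tends to $(\gamma(x_i)-\gamma(y_k))/\gamma'(y_k)$ if $t<0$, and to its complex conjugate if $t>0$. Hence
$$\operatorname{Im}\varphi(t+i0)=\sigma\pi\operatorname{sgn}(t)\rho(t).\tag{10}$$

Now suppose that $t\in\Sigma$. Each $y_k(t)$ equals at most one $-\lambda_j$, and in that case $y_k(z)+\lambda_j$ has a simple zero at $t$, by (9). So (8) gives
$$\varphi(z)=O\big(|z-t|^{-\max_j a_j}\big),\qquad\text{where }\max_j a_j<1.\tag{11}$$

*Step 3: growth.* Write $A_z=z(H+z^{-1}A)$, and apply Rellich's theorem to $H+wA$ at $w=0$. For large $|z|$ the projections are bounded, and the eigenvalues of $A_z$ have the form $b_iz+c_i+O(1/z)$. By (7), $c_i>0$. So each eigenvalue either has exact order $|z|$ or tends to a positive number. The same holds for $X_z$, and (8) is valid with these decompositions.

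If $\sigma=+1$, the values of $f$ in (8) are $O(|z|^{1+a})$, and those of $1/f'$ are $O(1)$. If $\sigma=-1$, they are $O(|z|^{\max(1-a,0)}\log|z|)$ and $O(|z|^a)$ respectively. In both cases
$$\varphi(z)=O(|z|^{2-\delta})\quad\text{for some }\delta>0.\tag{12}$$

*Step 4: residues.* Let $s\in J\setminus\{0\}$. Apply the residue theorem to $\varphi(z)/(z^2(z-s))$ on a large disc, slit along $\mathbb R\setminus J$, with small discs around the points of $\Sigma$ removed. By (11) and (12), the circular contributions tend to zero and the integrals along the slits converge absolutely. We obtain
$$\frac{\varphi(s)-\varphi(0)-s\varphi'(0)}{s^2}=\frac1\pi\int_{\mathbb R\setminus J}\frac{\operatorname{Im}\varphi(t+i0)}{t^2(t-s)}\,dt .$$
For $t\notin J$, the numbers $t$ and $t-s$ have the same sign. So (10) gives (6). ∎

## 3. Proof of Theorem 2

**Lemma 6.** *If $f$ is of Stieltjes type and $A\mapsto\sigma f(A)$ is convex on $\mathbb P_2$ in the matrix order, then $f\in\mathcal K_\sigma$.*

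*Proof.* We may assume that $f$ is not affine. Then the sign in (1) is $\sigma$, and $g=\sigma f''$ is smooth and strictly positive. Matrix convexity of order two implies [8]
$$\begin{pmatrix}g/2&g'/6\\ g'/6&g''/24\end{pmatrix}\ge0 .$$
Thus $3gg''\ge4(g')^2$, which says that $g^{-1/3}$ is concave. A positive concave function on $(0,\infty)$ is nondecreasing and grows at most linearly. So there are $c,C>0$ with $cx^{-3}\le g(x)\le C$ for $x\ge1$.

If $\sigma=+1$, this gives $f'(x)=O(x)$. If $\sigma=-1$, it gives $f'(x)\ge\int_x^\infty g\ge cx^{-2}/2$. Since $\log f'(x)/\log x\to p(f)-1$, we obtain $p(f)\le2$ and $p(f)\ge-1$ respectively. ∎

**(a)⇒(b).** For $t\notin J$, the function $s\mapsto s^2/|t-s|$ differs on $J$ from $t^2/|t-s|$ by an affine function, so it is operator convex. Proposition 5 therefore proves (b) for polygonal $f$.

Now let $f\in\mathcal K_\sigma$. If $f$ is affine, then $\mathcal E$ is linear. Otherwise $\beta=0$ in (1), and $\nu$ is nonzero with mass at most $1$ (if $\sigma=+1$) or $2$ (if $\sigma=-1$). Replacing $f$ by $cf+c'$ with $c>0$ does not change $\mathcal E$, so assume $f(1)=0$ and $f'(1)=1$. Then
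$$f'(x)=\exp\Big(\sigma\int\log\frac{x+\lambda}{1+\lambda}\,d\nu(\lambda)\Big).$$
The integrand is continuous in $\lambda$ and bounded in absolute value by $|\log x|$.

Choose finitely supported positive measures $\nu_k$ converging to $\nu$ against bounded continuous functions, each with mass strictly less than that of $\nu$. Splitting atoms into nearby ones, we can arrange that every atom has mass less than $1$. The corresponding normalized generators $f_k$ are polygonal. We have $f_k'\to f'$ pointwise and locally boundedly, so $f_k\to f$ pointwise. Hence the associated functions $\mathcal E_k$ converge pointwise to $\mathcal E$. Operator convexity is preserved under pointwise limits.

**(b)⇒(c).** Take $n=m=1$ and $\Phi=\mathrm{id}$.

**(c)⇒(a).** Restrict $E$ to the line $x=y+\varepsilon(1-y)$, $y>0$, where $0<\varepsilon<1$. The function
$$\psi(y)=\lim_{\varepsilon\to0}\frac{2\sigma}{\varepsilon^2}\Big[E\big(y+\varepsilon(1-y),y\big)-\varepsilon(1-y)\Big]=\sigma(y-1)^2\frac{f''(y)}{f'(y)}$$
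is operator convex on $(0,\infty)$, and $\psi(1)=\psi'(1)=0$. Every such function has a representation [5]
$$\psi(y)=\beta(y-1)^2+\int_{[0,\infty)}\frac{(y-1)^2}{y+\lambda}\,d\nu(\lambda),\qquad\beta\ge0,\ \nu\ge0 .$$
So $f$ is of Stieltjes type. Restricting $E$ to the line $y=1$ shows that $\sigma f$ is operator convex, and Lemma 6 applies. ∎

## 4. Proof of Theorem 1

If $f$ is affine, then $M=\Phi$ and all four statements hold. Assume that $f$ is not affine.

**(a)⇒(b).** Here $\sigma f$ is strictly convex, so $\sigma(E(z,y)-z+y)>0$ for $z\ne y$. For $Z,X\in\mathbb P_m$ with spectral decompositions $Z=\sum_i z_iR_i$ and $X=\sum_k y_kQ_k$, put
$$\begin{aligned}\Delta(Z,X)&=\sigma\operatorname{Tr}\big[(f(Z)-f(X))f'(X)^{-1}-Z+X\big]\\&=\sum_{i,k}\sigma\big(E(z_i,y_k)-z_i+y_k\big)\operatorname{Tr}R_iQ_k\ \ge0 .\end{aligned}\tag{13}$$
This vanishes exactly when $\sum_{i,k}(z_i-y_k)^2\operatorname{Tr}R_iQ_k=\|Z-X\|_2^2$ vanishes. Taking $Z=M(A)$ gives
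$$\sigma\operatorname{Tr}M(A)=\min_{X\in\mathbb P_m}\ \sigma\big[\operatorname{Tr}X+\mathcal E(A,X)\big].$$
By Theorem 2, the expression being minimized is jointly convex in $(A,X)$. Its minimum over $X$ is therefore convex in $A$.

**(b)⇒(c).** We follow the lifting argument of [16]. Write $\mu_1(C)\ge\dots\ge\mu_m(C)$ for the eigenvalues of a Hermitian matrix $C$.

Let $I,I^0,I^1$ be $r$-element subsets of $\{1,\dots,m\}$, with elements $i_\alpha,i^0_\alpha,i^1_\alpha$ listed in increasing order. They form a *Horn triple* if, for any three complete flags $G,F^0,F^1$ in $\mathbb C^m$, some $r$-dimensional subspace $L$ satisfies
$$\dim(L\cap G_{i_\alpha})\ge\alpha,\qquad\dim\big(L\cap F^l_{m+1-i^l_\alpha}\big)\ge r+1-\alpha$$
for $1\le\alpha\le r$ and $l=0,1$. Fulton's theorem [7] states that $C\le UC_0U^*+VC_1V^*$ for some unitaries $U,V$ if and only if
$$\sum_{i\in I}\mu_i(C)\le\sum_{i\in I^0}\mu_i(C_0)+\sum_{i\in I^1}\mu_i(C_1)$$
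for all Horn triples with $1\le r\le m$.

Put $T_s=\sigma\Phi\big(f((1-s)A+sB)\big)$ and $h(u)=\sigma f^{-1}(\sigma u)$. Then $h$ is increasing, and $h(T_s)=\sigma M((1-s)A+sB)$.

Fix a Horn triple. Let $G_k$ be spanned by the top $k$ eigenvectors of $T_t$, and $F^l_k$ by the bottom $k$ eigenvectors of $T_l$. Take $L$ as above, and denote compression to $L$ by a superscript. The min–max principle gives
$$\mu_{i_\alpha}(T_t)\le\mu_\alpha(T_t^L),\qquad\mu_\alpha(T_l^L)\le\mu_{i^l_\alpha}(T_l).$$
The compression of $\Phi$ to $L$ is unital and positive, so (b) applies to it. Hence
$$\begin{aligned}\sum_{i\in I}\mu_i(h(T_t))&\le\operatorname{Tr}h(T_t^L)\le(1-t)\operatorname{Tr}h(T_0^L)+t\operatorname{Tr}h(T_1^L)\\&\le(1-t)\sum_{i\in I^0}\mu_i(h(T_0))+t\sum_{i\in I^1}\mu_i(h(T_1)).\end{aligned}$$
Fulton's theorem now gives (2).

**(c)⇒(d).** Let $\Phi:\mathbb M_4\to\mathbb M_2$ be the weighted average of the two diagonal blocks, and take traces in (2).

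**(d)⇒(a).** As in [3], we expand in a small parameter:
$$\operatorname{Tr}f^{-1}\big(wf(A)+(1-w)f(B)\big)=\operatorname{Tr}B+w\operatorname{Tr}\big[(f(A)-f(B))f'(B)^{-1}\big]+o(w).$$
So $A\mapsto\sigma\operatorname{Tr}[f(A)f'(B)^{-1}]$ is convex for every $B\in\mathbb P_2$. Since $f$ is not affine, $p(f)\ne1$, and $f'(x)$ tends to $0$ or $\infty$ as $x\to\infty$. Every rank-one projection is therefore a limit of positive multiples of matrices $f'(B)^{-1}$. Thus $\sigma f$ is convex on $\mathbb P_2$, and Lemma 6 applies. ∎

### Consequences

**Power functions.** Let $0<p\le2$, with $\sigma=+1$ for $p\ge1$ and $\sigma=-1$ for $p<1$. Then (2) holds for $N(A)=\Phi(A^p)^{1/p}$ even when $\Phi$ is not unital. To see this, rescale so that $\Phi(1)\le1$, and apply Theorem 1 to the unital positive map
$$\begin{pmatrix}T&*\\ *&c\end{pmatrix}\mapsto\Phi(T)+c\,(1-\Phi(1))$$
on $\mathbb M_{n+1}$, at the points $A\oplus\varepsilon$ and $B\oplus\varepsilon$. Then let $\varepsilon\to0$, using compactness of the unitary group. This recovers the convexity and concavity assertions of [3], in the stronger form of [16].

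**Examples.** Let $f'(x)=x^b(1+x)^c$. For $b,c\ge0$, the function $\operatorname{Tr}M$ is convex for all unital positive $\Phi$ exactly when $b+c\le1$. For $b,c\le0$, it is concave for all such $\Phi$ exactly when $b+c\ge-2$. In particular,
$$\operatorname{Tr}\sinh^2\Phi(\operatorname{arsinh}\sqrt A)\qquad\text{and}\qquad\operatorname{Tr}\tan^2\Phi(\arctan\sqrt A)$$
are concave in $A$.

The case $f(x)=\log\frac{x}{1+x}$ gives a Bose–Einstein analogue of Lieb's theorem on $\operatorname{Tr}e^{H+\log A}$: for $H>0$,
$$A\mapsto\operatorname{Tr}\big(e^{H+\log(1+A^{-1})}-1\big)^{-1}\quad\text{is concave.}$$
Indeed, take the mean of $A$ and $f^{-1}(-H/w)$ with weights $1-w$ and $w$, and let $w\to0$.

**The three-space Minkowski inequality.** Let $\tau_1,\tau_2,\tau_3$ be the normalized partial traces on a tensor product of three finite-dimensional spaces. For $f\in\mathcal K_+$ and $A>0$,
$$\tau_3\,f^{-1}\big(\tau_2f(\tau_1A)\big)\le\tau_3\tau_1\,f^{-1}\big(\tau_2f(A)\big).$$
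The reverse inequality holds for $f\in\mathcal K_-$. Indeed, the right side is convex (respectively concave) in $A$, and is invariant under unitaries acting on the first factor. As in [3], averaging over these unitaries replaces $A$ by $1\otimes\tau_1A$, which gives the left side.

## 5. Proof of Theorem 3

**(i).** The generator $f(x)=x^p$ is polygonal, with $a=|p-1|<1$. We have
$$\gamma(x)=x_+^p+e^{i\pi p}x_-^p,\qquad\frac1{\gamma'(y)}=\frac1p\big(y_+^{1-p}+e^{i\pi(1-p)}y_-^{1-p}\big).$$
Hence
$$D(x,y)=\frac{|\sin\pi p|}{p}\big(x_+^py_-^{1-p}+x_-^py_+^{1-p}\big).$$
For $S\in\mathbb P_n$ and $T\in\mathbb P_m$, put
$$F(S,T)=\tfrac1p\operatorname{Tr}\big[\Phi(S^p)T^{1-p}\big]+\big(1-\tfrac1p\big)\operatorname{Tr}T .$$
This is homogeneous of degree one and differs from $\mathcal E$ by a linear function. By (13),
$$F(S,T)=\operatorname{Tr}N(S)+\sigma\Delta(N(S),T).\tag{14}$$

Apply Proposition 5 to the line through $(A,X)$ at $t=0$ and $(B,Y)$ at $t=1$. Computing $\varphi(0)+\varphi(1)-2\varphi(\tfrac12)$ from (6), we get
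$$\sigma\big[F(A,X)+F(B,Y)-F(A+B,X+Y)\big]=\int_{\mathbb R\setminus[0,1]}\frac{\rho(t)\,dt}{|t(t-1)(2t-1)|}.$$
The substitution $r=t/(t-1)$ maps $\mathbb R\setminus[0,1]$ bijectively onto $(0,\infty)\setminus\{1\}$. The point of the line with parameter $t$ is $(1-t)(A-rB,\,X-rY)$. So (5) gives
$$\rho(t)=\frac{|\sin\pi p|}{\pi p}\,|1-t|\,W(r),\qquad\text{and}\qquad\frac{|dt|}{|t(2t-1)|}=\frac{|dr|}{r(1+r)} .$$
Together with (14), this yields the identity
$$\sigma\operatorname{Tr}[X+Y-Z]=\frac{|\sin\pi p|}{\pi p}\int_0^\infty\frac{W(r)}{r(1+r)}\,dr+\Delta(Z,X+Y).\tag{15}$$
Since $\Delta\ge0$, (3) follows.

For optimality, take $\Phi=\operatorname{Tr}:\mathbb M_2\to\mathbb C$ and $A=1$, and let $B\to1$ through nonscalar diagonal matrices. By the strict scalar Minkowski inequality, the left side $\delta$ of (15) is positive, and it tends to $0$. Taylor's formula gives $\Delta(Z,X+Y)=O(\delta^2)$. So the ratio of the two sides of (3) tends to $1$.

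**(ii).** If the left side of (3) vanishes, then (15) shows that the integral vanishes and that $Z=X+Y$.

Next suppose that the integral vanishes. For almost every $r$, we have $W(r)=0$ and $X-rY$ is invertible. For such $r$, write $S=A-rB$. Then $\Phi(S_+^p)$ is supported in the positive spectral subspace of $X-rY$, and $\Phi(S_-^p)$ in the negative one. Each of $S_\pm$ and $S_\pm^p$ is bounded by a multiple of the other, so $\Phi(S_\pm)$ and $\Phi(S_\pm^p)$ have the same support. This proves (4) for almost every $r$, and hence for every $r$ by continuity.

Finally assume (4). We show that the left side of (3) vanishes. Condition (4) does not involve $p$, and $\operatorname{Tr}[X+Y-Z]$ is real analytic in $p>0$. So it suffices to treat $0<p<1$.

For $\operatorname{Im}z>0$, the matrix $T=A+zB$ has positive definite imaginary part. So does
$$T^p=\frac{\sin\pi p}{\pi}\int_0^\infty\lambda^{p-1}\big(1-\lambda(\lambda+T)^{-1}\big)\,d\lambda,$$
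and hence so does $\Phi(T^p)$. The spectrum of $\Phi(T^p)$ therefore lies in the upper half-plane, and
$$\psi(z)=\operatorname{Tr}\big[\Phi((A+zB)^p)^{1/p}\big]$$
is holomorphic for $\operatorname{Im}z>0$.

By the Rellich decompositions used in Proposition 5, $(A+zB)^p$ is $O(|z|^p)$ at infinity and extends continuously to real $z=t$. Its value there is $S_+^p+e^{i\pi p}S_-^p$, where now $S=A+tB$. Eigenvalues depend continuously on the matrix, and $\mu^{1/p}$ is continuous on the closed upper half-plane. So $\psi$ is continuous up to $\mathbb R$, and $\psi(z)=O(|z|)$.

For every real $t$, the matrices $\Phi(S_+^p)$ and $\Phi(S_-^p)$ have orthogonal supports. This follows from (4) if $t<0$, and from $S_-=0$ if $t\ge0$. Thus the eigenvalues of $\Phi(S_+^p)+e^{i\pi p}\Phi(S_-^p)$ lie in $[0,\infty)\cup e^{i\pi p}[0,\infty)$, and $\psi(t)$ is real.

By Schwarz reflection and Liouville's theorem, $\psi$ is affine. We have $\psi(0)=\operatorname{Tr}X$, and $\psi(t)/t\to\operatorname{Tr}Y$ as $t\to+\infty$. Therefore $\operatorname{Tr}Z=\psi(1)=\operatorname{Tr}X+\operatorname{Tr}Y$.

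**(iii).** Proportional matrices give equality by homogeneity. For the converse, the power case of (2) gives unitaries with
$$\sigma Z\le\sigma(UXU^*+VYV^*).$$
On $\mathbb P_m$, the function $\|\cdot\|_q$ is strictly increasing in the matrix order. Moreover, $\sigma\|\cdot\|_q$ is subadditive, with equality only for proportional matrices, because $T\mapsto\sigma\operatorname{Tr}T^q$ is strictly convex.

So $\|Z\|_q=\|X\|_q+\|Y\|_q$ forces $Z=UXU^*+VYV^*$. Taking traces and using (15), we find that $Z=X+Y$ and that $W=0$ almost everywhere. The equality of norms now gives $X=cY$ for some $c>0$.

For $r>c$, the matrix $X-rY$ is negative definite. For almost every such $r$ we therefore have $\Phi((A-rB)_+^p)=0$. By the hypothesis on $\Phi$, this means $A\le rB$. In the same way, $A\ge rB$ for almost every $r\in(0,c)$. Hence $A=cB$. ∎

## References

1. T. Ando, Concavity of certain maps on positive definite matrices and applications to Hadamard products, *Linear Algebra Appl.* 26 (1979), 203–241.
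2. T. N. Bekjan, On joint convexity of trace functions, *Linear Algebra Appl.* 390 (2004), 321–327.
3. E. A. Carlen and E. H. Lieb, A Minkowski type trace inequality and strong subadditivity of quantum entropy II: convexity and concavity, *Lett. Math. Phys.* 83 (2008), 107–126.
4. H. Epstein, Remarks on two theorems of E. Lieb, *Comm. Math. Phys.* 31 (1973), 317–325.
5. U. Franz, F. Hiai and É. Ricard, Higher order extension of Löwner's theory: operator $k$-tone functions, *Trans. Amer. Math. Soc.* 366 (2014), 3043–3074.
6. P. E. Frenkel, Integral formula for quantum relative entropy implies data processing inequality, *Quantum* 7 (2023), 1102.
7. W. Fulton, Eigenvalues of majorized Hermitian matrices and Littlewood–Richardson coefficients, *Linear Algebra Appl.* 319 (2000), 23–36.
8. F. Hansen and J. Tomiyama, Differential analysis of matrix convex functions, *Linear Algebra Appl.* 420 (2007), 102–116.
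9. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
10. F. Hiai, Concavity of certain matrix trace and norm functions, I and II, *Linear Algebra Appl.* 439 (2013), 1568–1589, and 496 (2016), 193–220.
11. A. Jenčová and M. B. Ruskai, A unified treatment of convexity of relative entropy and related trace functions, with conditions for equality, *Rev. Math. Phys.* 22 (2010), 1099–1121.
12. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
13. E. H. Lieb, Convex trace functions and the Wigner–Yanase–Dyson conjecture, *Adv. Math.* 11 (1973), 267–288.
14. H. H. Neumann and M. Yamashita, Lieb type convexity for positive operator monotone decreasing functions, arXiv:2106.01095.
15. H. Zhang, From Wigner–Yanase–Dyson conjecture to Carlen–Frank–Lieb conjecture, *Adv. Math.* 365 (2020), 107053.
16. J. Zhou, From majorization to Horn and unitary-orbit inequalities, arXiv:2609.05854 (2026).
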